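# Zero-temperature Monte Carlo dynamics of the spherical Sherrington-Kirkpatrick model on exponentially long time scales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the zero-temperature Metropolis dynamics of the spherical Sherrington-Kirkpatrick model with $N$ spins for all times with $1\ll\log t\ll N$. The energy is shown to obey a closed Riccati equation. For $\log t\ll N^{2/3}$ this proves the adiabatic approximation of Bonilla, Padilla, Parisi and Ritort. It gives their parameter as $\mu^*=4/(1+\sqrt{1+24/\rho^2})$, where $\rho$ is the size of the move, and it gives the aging function. At $\log t\sim N^{2/3}$ the relaxation becomes sample dependent, and we express its limit law through the Airy point process. On this scale the system finds the ground state, and the energy can fall in avalanches. At later times $\mu^*=2$.

## I. Introduction

Slow relaxation does not require energy barriers. If an algorithm proposes moves of fixed size, those which lower the energy become rare as the system descends. The spherical Sherrington-Kirkpatrick (SK) model [1] is a simple disordered system in which this entropic effect competes with ordinary coarsening.

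Bonilla, Padilla, Parisi and Ritort [2] used a generating function to close the Metropolis equations of this model at $N=\infty$. At zero temperature they reached long times through an adiabatic approximation. It gives an excess energy $\rho^2/(4\mu^*\log t)$, with a parameter $\mu^*$ that they determined numerically. They asked for a derivation of the approximation, for the dependence of $\mu^*$ on $\rho$, and for an extension to the correlation function.

The same algorithm was later studied for harmonic oscillators and related solvable models [3,4], where the relaxation is described by a time-dependent effective temperature. We borrow that notion. Diffusion limits of the Metropolis algorithm out of equilibrium have been proved on bounded time intervals [5], and the limit of small moves is discussed in [6]. For the Langevin dynamics of the spherical SK model, aging at $N=\infty$ is understood [7,8], and at zero temperature there is a finite-size crossover at times of order $N^{2/3}$ [9,10]. We know of no corresponding result for the Monte Carlo dynamics, and of no formula for $\mu^*$.

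Here we answer the three questions of [2] and go beyond the limit $N=\infty$. We work with the Markov chain itself and follow only its accepted moves. These are few even when the real time is exponentially long, so martingale estimates remain available.

Section II recalls the spectrum and the gradient flow. Section III states the theorem and derives the closed equation. Section IV analyzes this equation in the three time regimes and completes the proof. Conclusions and three technical appendices follow.

## II. The gradient flow: a reminder

The energy per spin is $E=-\sigma\cdot J\sigma/(2N)$, with $|\sigma|^2=N$. We take $J$ from the Gaussian orthogonal ensemble (GOE), diagonal included, with off-diagonal variance $1/N$. Its eigenvalues are $\lambda_1>\dots>\lambda_N$, and the ground state energy is $E_0=-\lambda_1/2$.

Write $x=\sigma/\sqrt N$ in the eigenbasis, $a_i=\lambda_1-\lambda_i$ and $A=\mathrm{diag}(a_i)$. We follow the observables

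$$u=x\cdot Ax=2(E-E_0),\qquad B=|(A-u)x|^2,\qquad q=x_1^2 .\tag{1}$$

Here $B$ is the quantity $B_1$ of [2], and $q$ is the squared overlap with the ground state.

### A. The spectrum

We use only three properties of $J$.

**(S1)** The empirical law of the $a_i$ tends to $w(a)\,da$, where $w=\sqrt{a(4-a)}/2\pi$, and $a_N\to4$.

**(S2)** The numbers $N^{2/3}a_i$ converge jointly in law to $0=\alpha_1<\alpha_2<\cdots$, the distances of the Airy$_1$ points from the top one [11].

**(S3)** The ratio $\#\{i:a_i\le a\}/(N\int_0^aw)$ tends to 1 in probability, uniformly in $KN^{-2/3}\le a\le4$, when $N\to\infty$ and then $K\to\infty$.

Property (S3) follows from known results, along the route taken in [12]. In the unitary ensemble the mean number of eigenvalues above a level equals its semicircle value up to $O(1)$ [13]. The variance is at most the mean, because the process is determinantal. Every second point in the union of independent GOE spectra of sizes $N$ and $N+1$ forms a unitary spectrum [14]. With interlacing, this transfers both bounds to the GOE, up to constants. Chebyshev's inequality on a geometric grid of levels, with $\lambda_1-2$ of order $N^{-2/3}$, gives (S3).

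By taking subsequences and using Skorokhod's representation, we may regard the spectra as a deterministic sequence with these properties. Constants $c,C$ may depend on this sequence and on $\rho$. We then have $\#\{i\ge2:a_i\le a\}\le CNa^{3/2}$ for all $a$. The kernels $f_j(r)=N^{-1}\sum_ia_i^je^{-2a_ir}$ therefore satisfy

$$f_0(r)\le N^{-1}+C(1+r)^{-3/2},\qquad f_j(r)\le C(1+r)^{-3/2-j}\quad(j=1,2).\tag{2}$$

Moreover $r^{3/2}f_0(r)$ tends to a positive constant when $1\ll r\ll N^{2/3}$.

### B. The generating function

The gradient flow is $x(\tau)\propto e^{-\tau A}x$. Its generating function is $Z(\tau)=|e^{-\tau A}x|^2$, and the value of $u$ along it is $U=-\frac12(\log Z)'$. Since $\log Z$ is convex, $U$ is nonincreasing, and convergence of $Z$ on an interval implies convergence of $U$ in its interior.

From a random start, $U\simeq3/(4\tau)$ for $1\ll\tau\ll N^{2/3}$ [7]. For $\tau=rN^{2/3}$ the individual levels matter [9,10], and the relevant functions are

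$$\mathcal Z(r)=\sum_{i\ge1}g_i^2e^{-2\alpha_ir},\qquad \mathcal U=-\tfrac12(\log\mathcal Z)' .\tag{3}$$

The $g_i$ are independent standard Gaussians, independent of the $\alpha_i$. By (S3) and the strong law, $\mathcal Z\sim cr^{-3/2}$ and $r\,\mathcal U\to3/4$ as $r\to0$. As $r\to\infty$, $\mathcal U$ decays exponentially.

## III. The Monte Carlo approach

We use the algorithm of [2], started from a uniformly random configuration. From $x$ one proposes $y/|y|$, where

$$y=x+s\xi,\qquad s=\rho/N,$$

and $\xi$ is a standard Gaussian vector. The proposal is accepted if it lowers the energy. One unit of the time $t$ consists of $N$ proposals.

### A. The result

Let $\gamma$ be the positive root of $\gamma(\gamma-1)=6/\rho^2$, and put

$$\gamma=\frac{1+\sqrt{1+24/\rho^2}}2,\qquad T_*=\frac{\rho^2\gamma}8,\qquad u_*=T_*+\frac34=\frac{\rho^2\gamma^2}8 .\tag{4}$$

We show in Sec. IV B that there is a unique positive function $\mathcal T$ on $(0,\infty)$ with

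$$\mathcal T'=-\frac8{\rho^2}\mathcal T^2-\mathcal U',\qquad \lim_{r\to0}r\,\mathcal T(r)=T_* .\tag{5}$$

Define

$$\Lambda(r)=\max_{r'\le r}\frac{\rho^2}{4\mathcal T(r')},\qquad r_\ell=\inf\{r:\Lambda(r)>\ell\}.$$

**Theorem.** *Fix $\rho>0$. Let $N\to\infty$ and $L=\log t\to\infty$.*

*(i) If $L\ll N^{2/3}$, then in probability*

$$L\,(E-E_0)\to\frac{\rho^2\gamma}{8},\qquad \frac{B}{2(E-E_0)}\to\mu^*=\frac2\gamma .$$

*If also $\log t'/\log t\to\zeta\in(0,1]$, then*

$$x(t')\cdot x(t)\to\Big(\frac{2\sqrt\zeta}{1+\zeta}\Big)^{3/2}.$$

*(ii) If $L=\ell N^{2/3}$, with $\ell>0$ outside a fixed countable set, then in law*

$$\big(N^{2/3}(E-E_0),\ q\big)\to\Big(\frac{\mathcal U(r_\ell)+\mathcal T(r_\ell)}2,\ \frac{g_1^2}{\mathcal Z(r_\ell)}\Big).$$

*For every $q_0\in(0,1)$, the first time $t_{q_0}$ at which $q\ge q_0$ satisfies*

$$N^{-2/3}\log t_{q_0}\to\Lambda\big(\mathcal Z^{-1}(g_1^2/q_0)\big)\quad\text{in law}.$$

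*(iii) If $N^{2/3}\ll L\ll N$, then in probability*

$$L\,(E-E_0)\to\frac{\rho^2}8,\qquad \frac{B}{2(E-E_0)}\to2,\qquad q\to1 .$$

In (i), $L$ may diverge arbitrarily slowly. The statement therefore includes the order of limits of [2], in which $N\to\infty$ comes first. For $\rho=0.1,\,1,\,5$ it gives $\mu^*=2/25,\ 2/3,\ 5/3$. The values read off at finite times in [2] are $0.087,\ 0.72,\ 1.65$.

### B. The law of an accepted move

Put $D_i=a_i-u$, $d=N^{-1}\sum D_i$ and $Q=\sum D_iy_i^2$. A proposal changes $u$ by $Q/|y|^2$, so it is accepted with probability $p=\mathbb P(Q<0)$.

**Lemma 1.** *Suppose that $NB$ is large and $\rho d\ge-\sqrt B$. There are positive numbers $\kappa,\chi,P_i$, depending on $x$, with*

$$\kappa\asymp\frac{\sqrt B+d_+}{NB},\qquad\chi=1+\kappa u\,(1+O(\kappa)),\qquad P_i=e^{-\kappa a_i+O(\kappa^2a_i^2)},\tag{6}$$

*for which the following holds. Put $T=s^2N/(2\kappa)$. Conditionally on acceptance, for any real $\phi_i$,*

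$$\mathbb Ey_i=\chi P_ix_i,\qquad \mathrm{Var}\,y_i=s^2\Big[1+O(\kappa)+O\Big(\frac{D_i^2x_i^2}B\Big)\Big],\qquad \mathbb E|y|^2=1+2\kappa T(1+O(\kappa)),\tag{7}$$

$$\mathrm{Var}\sum\phi_iy_i\le Cs^2\sum\phi_i^2,\qquad \mathrm{Var}\sum\phi_iy_i^2\le C\sum\phi_i^2(s^2x_i^2+s^4),\tag{8}$$

$$\mathbb E(-Q)=\frac{8}{\rho^2}\vartheta\kappa T^2\ \text{ with }\vartheta\asymp1,\qquad \mathbb EQ^2\le CT^2/N^2 .\tag{9}$$

*The rate $p$ is bounded below when $B$ is. As $u\to0$ and $NB\to\infty$,*

$$\vartheta\to1,\qquad 2T/B\to1,\qquad 4T\log(1/p)\to\rho^2 .\tag{10}$$

The proof is in Appendix A. An accepted move thus acts as a Langevin step of duration $\kappa$ at an effective temperature $T$. We record some consequences of (6) and of $B\le5u$:

$$c/N\le\kappa\le C/(NB),\qquad s^2/B\le C\kappa^2,\qquad T\le C,\qquad T\le Cu\ \text{ if }u\le1 .$$

### C. The internal time and the initial transient

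From now on $n$ counts accepted moves. We define the internal time $\tau_n=\sum_{k<n}\kappa_k$ and regard observables as step functions of $\tau$. A stretch of internal time contains $(2N/\rho^2)\int T\,d\tau$ moves.

Fix a horizon $H$ with $N^{3/4}+L\ll H\ll N$, and a threshold $b$ with $1/N\ll b\ll1/H$. Let $\nu$ be the first $n$ with $B_n<b$. We stop the chain there, and we shall prove that $\tau_\nu>H$ with probability tending to one.

The initial value of $d$ is of order $N^{-1/2}$, and $d$ never decreases. So with probability tending to one Lemma 1 applies to every move before $\nu$, and $\kappa=o(1)$ uniformly. Whenever a bound is known with high probability, we also stop at its first failure before taking moments.

It is convenient to drop the normalization. Put

$$v_0=x_0,\qquad v_{n+1}=|v_n|\,y_n/\chi_n,\qquad \Gamma_n=|v_n|^2,\qquad X_{n,i}=v_{n,i}\Big/\prod_{k<n}P_{k,i}.$$

Then $x_n=v_n/|v_n|$, and each $X_{n,i}$ is a martingale. The product in the denominator equals $e^{-a_i\tau_n(1+o(1))}$.

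Consider a stretch of length $O(1/\theta)$ on which $u,T\le C\theta$. It contains $O(N)$ moves. By (7) and (8), the sum of $(|y_k|^2-1)^2$ over these moves has mean $O(1/N)$. Doob's inequality and (7)-(9) then give two balance equations for the increments of $\log\Gamma$ and $u$:

$$\delta\log\Gamma=2\int(T-u)\,d\tau+o(1),\tag{11}$$

$$\delta u=-\frac8{\rho^2}\int\vartheta T^2\,d\tau+o(\theta).\tag{12}$$

They hold uniformly on the stretch. For any fixed tolerance they fail with probability $O(1/N)$.

**Lemma 2.** *There is a constant $C_1$ such that, for each fixed $\bar\tau$, the following holds with probability tending to one. On $[0,\bar\tau]$, both $B$ and $\Gamma$ lie between positive constants depending on $\bar\tau$, and*

$$\int_0^\tau u\le C_1\log(2+\tau).$$

*Proof.* Equation (11) with $\theta=1$ bounds $\Gamma$ on both sides. For a fixed interval $I$, the martingale $\sum_{a_i\in I}x_{0,i}X_{n,i}$ has variance $O(1/N)$ by (8). The Cauchy-Schwarz inequality then gives

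$$\sum_{a_i\in I}v_{n,i}^2\ge e^{-3\tau_n\max I}\Big(\int_Iw-o(1)\Big).$$

Two separated intervals bound the variance $B$ from below, so $\nu$ is not reached.

For integer $\tau$, the choice $I=[0,1/\tau]$ gives $\Gamma\ge c\tau^{-3/2}$, with $c$ independent of $\bar\tau$. Put $Y=\int_0^\tau u$. By (11), $Y\le\int_0^\tau T+C\log(2+\tau)$. By (12), $\int_{\tau'}^\tau T^2\le Cu(\tau')+o(1)$. Integrating over $\tau'$ we find

$$\int_0^\tau(1+\tau')\,T^2\,d\tau'\le C(1+Y).$$

Hence $\int_0^\tau T\le C\sqrt{(1+Y)\log(2+\tau)}$, and the bound on $Y$ follows. ∎

### D. Closure of the equation for the energy

We attach to move $n$ the generating function of the gradient flow issued from it,

$$Z_n(\tau)=|e^{-(\tau-\tau_n)A}v_n|^2,\qquad U_n=-\tfrac12(\log Z_n)',\qquad\tau\ge\tau_n .\tag{13}$$

The next lemma takes the place of the adiabatic approximation.

**Lemma 3.** *Fix $K$ and $\epsilon$, and let $\theta$ be small enough. Let $n<\nu$ be a stopping time with $u_n\le\theta$, and let $\hat u$ solve*

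$$\hat u'=-\frac8{\rho^2}\,(\hat u-U_n)^2,\qquad\hat u(\tau_n)=u_n .\tag{14}$$

*For large $N$, with conditional probability at least $1-C_{K,\epsilon}\,(\theta^{3/2}+1/(N\theta))$, the following holds for $\tau_n\le\tau\le\min(\tau_n+K/\theta,\tau_\nu)$:*

$$\Big|x(\tau)-\frac{e^{-(\tau-\tau_n)A}v_n}{\sqrt{Z_n(\tau)}}\Big|\le\epsilon,\qquad|u-\hat u|\le\epsilon\theta .$$

*If in addition $\tau-\tau_n\ge\epsilon/\theta$, then $|B/2-(\hat u-U_n)|\le\epsilon\theta$.*

*Proof.* Restart the chain so that $\tau_n=0$ and $v_n=x$, and drop the index of $Z_n$ and $U_n$. Here $o(1)$ denotes an error that is below any chosen tolerance when $\theta$ is small and $N$ is large, with the stated probability. The window contains $O(N)$ moves, and $\Gamma\asymp1$ by (11).

*The configuration.* For any fixed $K'$, there are at most $1+CN(K'\theta)^{3/2}$ modes with $a_i\le K'\theta$. By (8) and Doob's inequality, their sum obeys

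$$\mathbb E\sup_k\sum(X_{k,i}-x_i)^2\le C(\theta^{3/2}+1/N).$$

The other modes carry a squared norm of at most $C/K'$, with $C$ independent of $K'$, because $u\le\theta$. Hence $|v(\tau)-e^{-\tau A}x|=o(1)$. Since $Z\ge e^{-2K}$ by Jensen's inequality, the first claim follows, and $\Gamma=Z(1+o(1))$.

*The moments.* In Appendix B we show that, uniformly in the window and for $j=1,2$,

$$\sum_ia_i^jv_i(\tau)^2=\sum_ia_i^jx_i^2e^{-2a_i\tau}+\int_0^\tau(B\Gamma)(\tau-r)f_j(r)\,dr+o(\theta).\tag{15}$$

Let $F=B\Gamma/\theta$, extended by zero to negative times. This function is bounded. For $j=2$ the left side of (15) is $\Gamma(B+u^2)$, and the first term on the right is at most $\theta/\tau$. By (S1) and (2), $f_2$ converges in $L^1$ to

$$\varphi(r)=\int a^2e^{-2ar}w(a)\,da .$$

This is a bounded probability density with finite variance. Thus $F=\varphi*F+o(1)$ whenever $\theta\tau$ is bounded below. By iteration, $F=\varphi^{*m}*F+o(1)$ for every fixed $m$.

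The local limit theorem for densities [15] gives $\|\varphi^{*m}-\varphi^{*m}(\cdot-r)\|_1\to0$ as $m\to\infty$. Therefore $F(\tau-r)-F(\tau)=o(1)$ for bounded $r$.

Now take $j=1$ in (15). The kernel $f_1$ is dominated as in (2), and its integral tends to $1/2$. So $\Gamma u=ZU+B\Gamma/2+o(\theta)$. Dividing by $\Gamma$, we obtain

$$u=U+B/2+o(\theta)\qquad\text{for }\theta\tau\text{ bounded below}.$$

Insert this in (12), using (10). An initial layer of length $\epsilon'/\theta$ contributes only $O(\epsilon'\theta)$. Gronwall's inequality, with Lipschitz constant $O(\theta)$ over a length $K/\theta$, finishes the proof. ∎

### E. The memory of the slow modes

To use (14) we must know $U_n$. Let

$$V_n=1+s^2N\sum_{k<n}\Gamma_k=1+2\int_0^{\tau_n}T\,\Gamma\,d\tau .$$

This measures the initial variance plus the noise injected into a slow mode. Let $V$ be its value when the chain is stopped, or at $\tau=N^{3/4}$ if that comes first.

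**Lemma 4.** *(a) We have $\mathbb EV\le C$, and $\mathbb Ev_{n,i}^2\le C/N$ for stopping times $n$ in this range. For each fixed large $\bar\tau$ and large $N$, $\mathbb E[V-V(\bar\tau)]\le C\log\bar\tau/\bar\tau$.*

*(b) Given $\epsilon$, there are $\bar\tau$, $r_0>0$ and a random $W\ge c$ such that, for large $N$ and with probability at least $1-\epsilon$,*

$$|\tau^{3/2}Z_n(\tau)/W-1|\le\epsilon,\qquad|\tau U_n(\tau)-3/4|\le\epsilon$$

*for all $n\le\nu$ with $\tau_n\ge\bar\tau$ and all $3\tau_n\le\tau\le r_0N^{2/3}$.*

The proof is in Appendix C.

## IV. Analysis of the Monte Carlo dynamics

We first solve the dynamics in the internal time and then return to the real time. In terms of $z=\tau\hat u$, Eq. (14) reads

$$\tau z'=z-\frac8{\rho^2}(z-\tau U_n)^2 .\tag{16}$$

Since $U_n$ is nonincreasing and $U_n(\tau_n)=u_n$, we always have $z\ge\tau U_n$.

### A. The case $\tau\ll N^{2/3}$

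For $\tau U_n=3/4$, the right side of (16) vanishes at $z=u_*$ and at one point below $3/4$. So $u_*$ attracts every value above that lower zero.

Call a time $2^j$ *good* if $\tau u\le C_2$ there. Take $C_2\ge2u_*$ large in terms of $C_1$. By Lemma 2, for every large $\bar\tau$ there is a good time in $[\bar\tau,\bar\tau^2]$, with probability tending to one. Otherwise $\int_0^{\bar\tau^2}u$ would exceed its logarithmic bound.

Let $\tau_0$ be good. Apply Lemma 3 on $[\tau_0,K^2\tau_0]$ with $\theta=C_2/\tau_0$, where $K$ is a large power of 2. At $3\tau_0$ we have $z\le3C_2$. From then on $\tau U_n$ is as close to $3/4$ as we wish, by Lemma 4(b). For large $K$, Eq. (16) therefore keeps $z$ close to $u_*$ throughout $[K\tau_0,K^2\tau_0]$.

On this interval $\tau B/2$ is then close to $T_*$, so $\nu$ does not occur in it. The time $K\tau_0$ is again good, and we repeat the argument from there. The intervals so obtained join up, and Lemma 2 covers the bounded times before the first of them.

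The failure probabilities of Lemma 3, summed over all starting times $2^j\in[\bar\tau,H]$, are $O(\bar\tau^{-3/2}+H/N)$. We conclude that for every $\epsilon$ there are $\bar\tau$ and $r_0$ such that, for large $N$ and with probability at least $1-\epsilon$,

$$|\tau u-u_*|+|\tau T-T_*|\le\epsilon\qquad(\bar\tau\le\tau\le r_0N^{2/3}).\tag{17}$$

For the correlation function take $\tau'\le\tau$ of the same order, with $1\ll\tau\ll N^{2/3}$. Start a window near $\tau'/4$. Lemmas 3 and 4(b) give

$$x(\tau')\cdot x(\tau)=\frac{Z_n\big(\frac{\tau+\tau'}2\big)}{\sqrt{Z_n(\tau)Z_n(\tau')}}+o(1)=\Big(\frac{2\sqrt{\tau\tau'}}{\tau+\tau'}\Big)^{3/2}+o(1).\tag{18}$$

### B. The case $\tau\sim N^{2/3}$

We first construct $\mathcal T$. The differential equation in (5) is Eq. (14) for $\mathcal U+\mathcal T$. Take two solutions for which $r_0\mathcal T_j(r_0)\in[T_*/2,2T_*]$. Since $\mathcal U'\le0$, both satisfy $\mathcal T_j(r)\ge\rho^2/[8(r+Cr_0)]$. Their difference decays at the rate $8(\mathcal T_1+\mathcal T_2)/\rho^2$, so

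$$|\mathcal T_1(r)-\mathcal T_2(r)|\le Cr_0/r^2\qquad(r\ge r_0).\tag{19}$$

Because $r\,\mathcal U\to3/4$ and $u_*$ is attracting, the solution started from $T_*/r_0$ keeps $r\mathcal T$ near $T_*$ for all small $r$. By (19) these solutions converge as $r_0\to0$. The limit is the unique solution of (5).

Next we identify $U_n$.

**Lemma 5.** *Fix $r_0>0$, and let $n$ be the first move with $\tau_n\ge r_0N^{2/3}$. The chain can be coupled to the $g_i$ so that, on the event $n\le\nu$,*

$$N^{2/3}U_n(rN^{2/3})\to\mathcal U(r),\qquad v_{n,1}^2/Z_n(rN^{2/3})\to g_1^2/\mathcal Z(r)$$

*in probability, uniformly on compact subsets of $r\ge3r_0$.*

*Proof.* Let the superscript $(m)$ denote projection on the first $m$ modes. Let $n_0=\lfloor t_0N\rfloor$ with $t_0$ fixed. Then $\tau_{n_0}\ge ct_0$. Also $\tau_{n_0}$ is bounded in probability, because $\int T$ diverges by (17). By Lemmas 1 and 2, the first $n_0$ moves therefore take $O(N)$ proposals.

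*Direction.* Run a second chain, with the same start and the same proposals, in which $a_1,\dots,a_m$ are replaced by zero. Its law is invariant under rotations of the first $m$ coordinates. While the two chains agree, their values of $Q$ differ by

$$\sum_{i\le m}a_i\,(y_i^2-x_i^2|y|^2).$$

With probability tending to one, all these proposals satisfy $|x_i|\le N^{-0.49}$ and $|\xi_i|\le N^{0.01}$ for $i\le m$, and $\big||y|^2-1\big|\le N^{-0.99}$. The first bound is Doob's inequality for $X_{k,i}$, and the other two are Gaussian tail bounds. The difference is then at most $N^{-2.1}$.

The density of $Q$ is at most $C/(s\sqrt B)=O(N)$, by Appendix A. So the two chains disagree before move $n_0$ with probability $o(1)$. The direction of $X^{(m)}_{n_0}$ is therefore asymptotically uniform.

*Length.* The martingale $x_0^{(m)}\cdot X_k^{(m)}/|x_0^{(m)}|$, $k\le n_0$, has variance at most $C\,\mathbb EV/N$, with $C$ independent of $m$ and $t_0$. Hence $\sqrt N|X_{n_0}^{(m)}|\ge\sqrt m/2$ with probability $1-O(1/m)$.

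*Later changes and higher modes.* By Lemma 4(a), for fixed $m$ the quantity $\sqrt N|X_n^{(m)}-X_{n_0}^{(m)}|$ is small in probability when $t_0$ is large. By the same lemma, the modes $i>m$ contribute to $NZ_n(\tau)$, for $\tau\ge2\tau_n$, a term of mean at most $C\sum_{i>m}e^{-2a_i\tau_n}$. This is small for large $m$, uniformly in $N$.

Choose $m$ large and then $t_0$ large. Up to small errors, $\sqrt NX_n^{(m)}=R\,(g_1,\dots,g_m)$ with a random factor $R\ge1/3$. Thus $NZ_n(rN^{2/3})/R^2$ is close to $\mathcal Z(r)$ for $r\ge2r_0$. The factor $R$ cancels in both claims, and convexity gives the claim for $U_n$. ∎

Now apply Lemma 3 to a single window that starts at $r_0N^{2/3}$ and ends at any fixed multiple of $N^{2/3}$. At $r=3r_0$, both $rN^{2/3}T$ and $r\mathcal T$ lie in $[T_*/2,2T_*]$ with probability close to one if $r_0$ is small, by (17) and (5). The lower bound preceding (19) shows that $\nu$ does not occur in the window. We use Lemma 5 and (19), and let $r_0\to0$. This gives

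$$\big(N^{2/3}u,\ N^{2/3}T,\ q\big)(rN^{2/3})\to\big(\mathcal U+\mathcal T,\ \mathcal T,\ g_1^2/\mathcal Z\big)(r)\tag{20}$$

in law, uniformly on compact subsets of $(0,\infty)$.

At earlier times $q$ is uniformly small. Indeed $q=X_{n,1}^2/\Gamma_n$, the supremum of $NX_{n,1}^2$ is bounded in probability, and $\Gamma_n\ge Z_n(3\tau_n)\ge c\tau_n^{-3/2}$.

### C. The case $N^{2/3}\ll\tau\ll N$

As $r\to\infty$, $\mathcal U$ decays exponentially while $\mathcal T\ge c/r$. Hence the derivative of $1/(\mathcal U+\mathcal T)$ tends to $8/\rho^2$, and $r\mathcal T\to\rho^2/8$.

By (20), for large $\bar r$ we have $u\le a_2/2$ at $\tau=\bar rN^{2/3}$ with probability close to one. The energy never increases, so $q\ge1-u/a_2\ge1/2$ from then on. For any later move $n$ and any $\tau\ge3\tau_n$, it follows that

$$\tau U_n(\tau)\le2\tau\max_{a\ge a_2}ae^{-2a(\tau-\tau_n)}\le Ce^{-\alpha_2\bar r}.$$

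The induction of Sec. IV A now applies with $3/4$ replaced by $0$, and the attracting point of (16) becomes $\rho^2/8$. The value of $z$ at $3\tau_n$ stays away from the other fixed point, $0$, because $\hat u'\ge-8\hat u^2/\rho^2$. So for every $\epsilon$ there is $\bar r$ such that, for large $N$ and with probability at least $1-\epsilon$,

$$|\tau u-\rho^2/8|+|\tau T-\rho^2/8|\le\epsilon\qquad(\bar rN^{2/3}\le\tau\le H).\tag{21}$$

In particular $\tau_\nu>H$ with probability tending to one.

### D. Return to the real time

Given the sequence of accepted moves, the numbers of proposals spent on them are independent geometric variables with means $1/p_k$. Let $t(\tau)$ be the real time at which $\tau$ is reached. We claim that, for $1\ll\tau\le H$,

$$\log t(\tau)=(1+o(1))\max_{\tau'\le\tau}\frac{\rho^2}{4T(\tau')}\qquad\text{in probability}.\tag{22}$$

By (17), (20) and (21), the maximum is of order $\tau$. Bounded values of $\tau'$ play no role, by Lemma 2.

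For the upper bound, the conditional mean of $t(\tau)$ is at most $C\tau\max_k1/p_k$. We apply Markov's inequality and (10).

For the lower bound, the same three estimates show that $T$ is within a factor $1+\epsilon$ of its minimum on an interval of length $c_\epsilon\tau$. This interval contains at least $c_\epsilon'N$ moves. Chebyshev's inequality for the sum of their waiting times completes the proof of (22).

In the regime of Sec. IV A, Eq. (22) gives $\log t\sim2\tau/\gamma$. Then $E-E_0\sim u_*/(2\tau)\sim\rho^2\gamma/(8L)$ and $B/u\to2T_*/u_*=2/\gamma$. Together with (18), this proves (i).

In the regime of Sec. IV C we get $\log t\sim2\tau$, and $1-q\le u/a_2\to0$. This proves (iii).

In the regime of Sec. IV B we get $N^{-2/3}\log t(rN^{2/3})\to\Lambda(r)$, jointly with (20). The function $\Lambda$ is continuous and nondecreasing, from $0$ to $\infty$. We can invert the relation at every $\ell$ where the monotone process $r_\ell$ is almost surely continuous, which excludes only countably many $\ell$. Finally, $g_1^2/\mathcal Z$ increases strictly from 0 to 1, which gives the law of $t_{q_0}$. This proves (ii) and completes the proof of the theorem. ∎

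### E. Avalanches

The maximum in the definition of $\Lambda$ cannot be dropped. With positive probability, the limiting energy in (ii) is a discontinuous function of $\ell$.

To see this, fix all variables except $g_1$, and let $g_1\to0$. The point $r_c$ at which $\mathcal Z=2g_1^2$ tends to infinity. The Riccati equation gives $\mathcal U(1)+\mathcal T(1)\le\mathcal U(1/2)+\rho^2/4$, so $\int_1^\infty\mathcal T^2$ stays bounded. The minimum of $\mathcal T$ on $[1,r_c-1]$ therefore tends to zero.

On $[r_c-1,r_c+1]$, the function $\mathcal U$ approaches $\alpha_2/(1+e^{2\alpha_2(r-r_c)})$, and so it drops by a fixed amount. By (5), $\mathcal T$ must exceed a fixed positive number somewhere in this interval.

Thus for small $g_1$ the function $\mathcal T$ is not monotone, $\Lambda$ has a flat piece, and $r_\ell$ jumps. Since $\mathcal U+\mathcal T$ is strictly decreasing, the energy jumps too.

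Physically, the system lingers near the first excited saddle and cools there. When it leaves the saddle, the energy released heats the fast modes and raises the acceptance rate.

## V. Conclusions

The excess energy of the zero-temperature Monte Carlo dynamics splits into two parts. The slow modes follow the gradient flow and hold the part $U$. The fast modes hold the rest, and they fix the effective temperature and the acceptance rate. This splitting closes the dynamics in the single equation (14).

For $\log t\ll N^{2/3}$ the two parts decay at the same rate. The ratio $\mu^*/2=1/\gamma$ is the share of the fast modes, which explains the renormalized mass found in [2]. The aging function is that of the gradient flow, with $t$ replaced by $\log t$. The ground state is approached at a random time whose logarithm is of order $N^{2/3}$. Afterwards the slow part is exhausted and $\mu^*$ takes the equipartition value 2.

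Our analysis stops at $\log t\sim N$, where $\kappa$ is no longer small and a move cannot be treated as a Langevin step. That regime remains to be studied. So do the response function and the effect of a bath temperature of order $N^{-2/3}$.

## Appendix A: The law of an accepted move

For $0\le\mathrm{Re}\,k\le1/10$ put $S_i=(1+kD_i)^{-1}$, so that $|S_i|\le2$. Since $\sum D_ix_i^2=0$, the unconditioned average $M(k)=\mathbb Ee^{-kQ/2s^2}$ equals $e^{\psi(k)}$, where

$$\psi(k)=\frac{k^2}{2s^2}\sum D_i^2x_i^2S_i-\frac12\sum\log(1+kD_i).$$

Under the weight $e^{-kQ/2s^2}/M(k)$, the $y_i$ have the moments of independent Gaussians with means $S_ix_i$ and variances $s^2S_i$. Along a vertical line $\mathrm{Re}\,k=\kappa_0>0$ define

$$\langle G\rangle=\int G(k)M(k)\frac{dk}k\Big/\int M(k)\frac{dk}k .$$

By Laplace inversion the denominator is $2\pi ip$. The conditional mean of a polynomial in $y$ is the average $\langle\cdot\rangle$ of its Gaussian mean. Likewise $\mathbb E(-Q)^m=m!\,(2s^2)^m\langle k^{-m}\rangle$.

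**The saddle point.** Put $\eta=1/(NB)$, $\Delta=s/\sqrt B$ and $h=\rho d/(2\sqrt B)\ge-1/2$. For $0<k\le C\eta$,

$$\psi'(k)=\frac{k}{\Delta^2}(1+O(\eta))-\frac h\Delta,\qquad\psi''(k)=\frac{1+O(\eta)}{\Delta^2}.$$

Also $\psi'''=O(\Delta^{-2})$ for $|k|\le1/10$. Choose $\kappa_0$ by $\psi'(\kappa_0)=1/\kappa_0$, and put $\beta=\Delta/\kappa_0$. Then $\beta^2+h\beta=1+O(\eta)$. Hence $\beta\asymp1/(1+h_+)$, and $\kappa_0$ has the order stated in (6).

Write $k=\kappa_0+i\Delta\omega$, $S_i^0=S_i(\kappa_0)$ and $e_i=(\Delta\omega D_iS_i^0)^2$. A direct computation gives

$$\frac{|M(k)|}{M(\kappa_0)}=\prod_i(1+e_i)^{-1/4}\exp\Big(-\frac1{2s^2}\sum_i\frac{S_i^0x_i^2e_i}{1+e_i}\Big).$$

For $\Delta|\omega|\le1$ this is at most $e^{-c\omega^2}$. For $\Delta|\omega|>1$ it is at most $e^{-c/\Delta^2}(1+c\Delta^2\omega^2)^{-cN}$, because a positive fraction of the $|D_i|$ is bounded below. The same bounds hold on the line $\mathrm{Re}\,k=0$. By Fourier inversion they show that the unconditioned density of $Q$ is at most $C\Delta/s^2=C/(s\sqrt B)$.

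For bounded $\omega$, the ratio $M(k)/M(\kappa_0)$ equals $e^{i\beta\omega-\omega^2/2}+o(1)$ as $\eta\to0$. The integrals we need therefore reduce, by dominated convergence, to

$$I_m=\frac1{\sqrt{2\pi}}\int\frac{e^{i\beta\omega-\omega^2/2}}{(1+i\beta\omega)^m}\,d\omega .$$

We have $I_0=e^{-\beta^2/2}$ and, for $m\ge1$,

$$I_m=\frac1{(m-1)!}\int_0^\infty r^{m-1}e^{-r-\beta^2(1-r)^2/2}\,dr .$$

These are positive, continuous in $\beta$, and equal to 1 at $\beta=0$. Consequently

$$\langle k\rangle\sim\frac{\kappa_0I_0}{I_1},\qquad\langle k^{-m}\rangle\sim\frac{I_{m+1}}{\kappa_0^mI_1},\qquad p\sim\frac{\beta I_1M(\kappa_0)}{\sqrt{2\pi}} .$$

Furthermore, a bound $|G|\le G_0(1+|\omega|)^m$ implies $|\langle G\rangle|\le C_mG_0$.

**The moments.** Define $\chi=\langle S_1\rangle$, $\kappa=\langle kS_1^2\rangle/\chi\sim\langle k\rangle$ and $P_i=\langle S_i\rangle/\chi$. The identities

$$S_1=1+kuS_1,\qquad S_i=S_1-ka_iS_1^2+k^2a_i^2S_1^2S_i$$

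give (6) and the first formula in (7). The last formula in (7) follows from $S_i^2=1-2kD_i+O(|k|^2D_i^2)$ and $\kappa^2B\le C\kappa s^2N$.

Each conditional variance is the average of the Gaussian variance, plus $\langle G^2\rangle-\langle G\rangle^2$, where $G(k)$ is the Gaussian mean. The first part has the form required in (7) and (8). In the second part we may subtract $G(\kappa_0)$ from $G$ and use $|S_i-S_i^0|\le4\Delta|\omega D_i|$. For $y_i$ this gives $O(\Delta^2D_i^2x_i^2)$. For the two sums in (8), the Cauchy-Schwarz inequality bounds $|G(k)-G(\kappa_0)|/|\omega|$ respectively by

$$C\Delta\sqrt B\,\Big(\sum\phi_i^2\Big)^{1/2},\qquad C\Delta\sqrt B\,\Big(\sum\phi_i^2x_i^2\Big)^{1/2}+C\Delta\sqrt N\,s^2\Big(\sum\phi_i^2\Big)^{1/2}.$$

Since $\Delta\sqrt B=s$ and $\Delta\sqrt N=\rho\sqrt\eta$, Eqs. (7) and (8) follow.

Equation (9) holds with $\vartheta=\kappa\langle k^{-1}\rangle$. If $B$ is bounded below, then $h$ and $\psi(\kappa_0)$ are bounded, so $p\ge c$. If $u\to0$, then $d\to2$, $h\to\infty$ and $\beta\sim1/h$. In that case $\kappa\sim\Delta h$ and $\log p\sim-h^2/2$, which gives (10). ∎

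## Appendix B: The equations for the moments

We prove (15). In the window $\Gamma\asymp1$ and $u\le\theta$. By Lemma 1,

$$v_{k+1,i}^2=e^{-2\kappa_ka_i}v_{k,i}^2+s^2\Gamma_k+R_{k,i}+m_{k,i},$$

where $m_{k,i}$ is a martingale difference and

$$|R_{k,i}|\le C\big[\kappa_k^2(a_i^2+\theta^2)x_{k,i}^2+\kappa_ks^2\big].$$

Iterate this relation, multiply by $a_i^j$ and sum over $i$. The terms $s^2\Gamma_k$ produce the integral in (15), with relative error $o(1)$, because $s^2N=2\kappa T=\kappa B(1+o(1))$. For $j=1,2$ we have

$$\sum_ia_i^j(a_i^2+\theta^2)x_{k,i}^2e^{-2a_ir}\le C\big[\theta(1+r)^{-2}+\theta^3\big].$$

So the remainders $R$ add up to $O(\theta\max_k\kappa_k)=o(\theta)$.

For the martingale terms define

$$M^*(\phi)=\sup_n\Big|\sum_{k<n}\sum_i\phi(a_i)m_{k,i}\Big|.$$

The window has $O(N)$ moves, and we may assume $N\theta\ge1$. Doob's inequality and (8) give

$$\mathbb E\,M^*(\phi)^2\le C\,\frac\theta N\,\sup_{0<a\le5}\frac{\phi(a)^2}a\qquad\text{if }\phi(0)=0 .$$

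Write $e^{-2a\tau}=1-\int_0^\tau2ae^{-2ar}dr$. The martingale contribution to (15) is then bounded, uniformly in time, by

$$M^*(a^j)+2\int_0^\infty M^*(a^{j+1}e^{-2ar})\,dr .$$

The integrand has $L^2$ norm at most $C\sqrt{\theta/N}\,(1+r)^{-3/2}$. So the whole expression exceeds $\epsilon\theta$ with probability at most $C/(\epsilon^2N\theta)$. ∎

## Appendix C: The memory of the slow modes

**Part (a) of Lemma 4.** By Lemma 1,

$$\mathbb E[v_{n+1,i}^2\mid\text{past}]\le e^{-\kappa_na_i}v_{n,i}^2+Cs^2\Gamma_n .\tag{C1}$$

Put $\delta=N^{-3/4}$ and $G_n=\sum_iv_{n,i}^2/(a_i+\delta)$. The counting bound of Sec. II A gives $N^{-1}\sum_i(a_i+\delta)^{-1}\le C$. Hence

$$\mathbb E[G_{n+1}-G_n\mid\text{past}]\le-\tfrac12\kappa_n(\Gamma_n-\delta G_n)+C\kappa_nT_n\Gamma_n .$$

By Lemma 2 and the monotonicity of $u$, we have $T\le Cu\le C\log\bar\tau/\bar\tau$ after any fixed large time $\bar\tau$. So the last term is at most $\kappa_n\Gamma_n/4$ after some fixed time $\bar\tau_1$. From then on

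$$e^{-\delta\tau_n}G_n+\tfrac14\sum_{k<n}\kappa_k\Gamma_ke^{-\delta\tau_{k+1}}$$

is a nonnegative supermartingale. Its mean at $\bar\tau_1$ is bounded, by (C1) and Lemma 2. Therefore $\mathbb E\int\Gamma\,d\tau\le C$ up to $\tau=N^{3/4}$.

Together with the bound on $T$, this proves both statements about $V$. Then (C1) gives $\mathbb Ev_{n,i}^2\le C\,\mathbb EV/N$.

**Part (b).** Stop the chain before $V_n$ exceeds a large constant. By (a), this is unlikely to happen. Fix $\tau$ with $1\ll\tau\ll N^{2/3}$, and for $\tau_n\le2\tau/3$ consider

$$Y_n(\tau)=\sum_iX_{n,i}^2e^{-2a_i\tau}.$$

Its initial value has mean $f_0(\tau)$ and variance at most $2f_0(\tau)/N$.

We have $Y_{n+1}=\sum\phi_iv_{n+1,i}^2$ with predictable weights $\phi_i\le e^{-a_i\tau/2}$. Since the $X_{n,i}$ are martingales, Eq. (7) gives the conditional mean of the increment as

$$(V_{n+1}-V_n)\big[(1+o(1))f_0(\tau-\tau_n)+O(1/N)\big].$$

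By (8), its conditional variance is at most $Cs^2\Gamma_n\,[Y_n+f_0(\tau)]$.

Doob's inequality gives $\mathbb E\sup_nY_n\le Cf_0(\tau)$, and we have $\sum s^2\Gamma_n\le C/N$. So the martingale part of $Y_n$ has variance at most $Cf_0(\tau)/N$. Outside an event of probability $C/(\epsilon^2Nf_0(\tau))$, it follows that

$$Y_n(\tau)=f_0(\tau)+\sum_{k<n}(V_{k+1}-V_k)f_0(\tau-\tau_k)+O(\epsilon f_0(\tau))$$

for all these $n$.

By (a), we can choose a fixed $\bar\tau_2$ such that, with high probability, the terms with $\tau_k>\bar\tau_2$ add up to at most $\epsilon f_0(\tau)$. In the other terms $f_0(\tau-\tau_k)/f_0(\tau)$ is close to 1 once $\tau\gg\bar\tau_2$. Hence $Y_n(\tau)=V(\bar\tau_2)f_0(\tau)(1+O(\epsilon))$ for $\tau_n\ge\bar\tau\gg\bar\tau_2$.

Now let $\tau$ run over a geometric grid of ratio $1+\epsilon$, up to a fixed multiple of $r_0N^{2/3}$. The failure probabilities add up to $C_\epsilon r_0^{3/2}$, which is small for small $r_0$. Monotonicity in $\tau$ extends the estimate from the grid to all $\tau\ge2\tau_n$ in this range.

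Finally, $Z_n(\tau)$ lies between the two values $Y_n(\tau(1\pm o(1)))$, and $f_0$ is asymptotically a multiple of $\tau^{-3/2}$. This proves the claim for $Z_n$. The claim for $U_n$ follows from the convexity of $\log Z_n$. ∎
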